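\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Open Inflation From the Surface Term\\ in Scalar-tensor Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
The Hawking-Turok instanton is studied in Brans-Dicke gravity with an
inflaton and no dilaton potential. We determine its singularity exactly and
find that the Gibbons-Hawking term, previously reported to vanish, is
strictly positive. For a class of plateau potentials, at fixed Planck mass
and large Brans-Dicke parameter $\omega$, we prove that the action has its
absolute minimum at $N\simeq c\sqrt\omega$ e-folds, and we compute $c$. The
most probable open universe is then nearly flat, without further matter,
loop effects or anthropic selection. The Starobinsky exponent is the
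threshold for this mechanism.

\medskip\noindent PACS numbers: 98.80.Cq

\newpage

Hawking and Turok (HT) \cite{HT} showed that a singular instanton of finite
action can create an open inflationary universe. With the no-boundary
weight $\exp(-2S_E)$ \cite{HH}, however, the favoured universe hardly
inflates. The same difficulty is still under discussion for closed
universes \cite{recent}. The Gibbons-Hawking term at the singularity
\cite{GH,vilenkin} moves the minimum of $S_E$ away from the bottom of the
potential, but it gives few e-folds for polynomial potentials \cite{HT2,BL},
and the minimum found at a hilltop in Ref.~\cite{HT2} is only local.
Barvinsky \cite{barvinsky} obtained enough inflation with a nonminimally
coupled inflaton, using one-loop effects of other fields and a conjecture
about their behaviour at the singularity.

Lee, Koh and Lee \cite{LKL} extended the HT instanton to Brans-Dicke gravity
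with a separate inflaton (see also \cite{dilaton}). They concluded that the
surface term vanishes, so that a nonzero density parameter $\Omega_0$
requires more matter or a dilaton potential.

In this paper we show that both conclusions are reversed. The surface term
never vanishes, and for suitable inflaton potentials it selects a long
inflation. The Brans-Dicke field itself sets the duration: the closer
gravity is to Einstein's theory, the flatter is the most probable universe.

We use the model of Ref.~\cite{LKL}, with
$ds^2=d\tau^2+b^2d\Omega_3^2$ and
\beq
S_E=-\int d^4x\sqrt g\,\Big[\xi\phi^2R-\tfrac12(\partial\phi)^2
-\tfrac12(\partial\sigma)^2-V(\sigma)\Big]+S_{GH}.
\eeq
As there, we integrate over half of $S^3$, so that
$S_{GH}=-2\pi^2\xi\phi^2\,d(b^3)/d\tau$ at the endpoint $\tau_f$. The
solution is regular at $\tau=0$, and a subscript $0$ denotes values there.
We take $\xi>0$ and $\sigma_0>0$. The potential is $C^2$, with
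$V(0)=V_\sigma(0)=0$ and $V_\sigma>0$ for $\sigma>0$, and $V_\sigma/V$ is
bounded at large $\sigma$. With $\omega=1/8\xi$, define
\beq
\ep^2=\frac{3}{2\omega+3},\quad F=2\xi\phi^2,\quad
x=\sqrt{\tfrac23}\,\sigma,\quad v=\frac V3,\quad h=\frac v{F^2},\quad
y=Fb^2 .
\eeq
Here $0<\ep<1$, and $F$ is the square of the reduced Planck mass. Primes
denote $d/dX$, where $dX=d\tau/b$ and the regular pole is at $X=-\infty$.
The term $S_{GH}$ removes the second derivative of $b$ and leaves
\beq
S_E=3\pi^2\int dX\Big[-\frac{y'^2}{4y}-y+\frac{yw^2}{4}+hy^2\Big],\qquad
w^2=\frac{F'^2}{\ep^2F^2}+\frac{x'^2}{F}.
\label{action}
\eeq
It is convenient to introduce
\[
\beta=\frac{y'}{2y},\quad P=-\frac{yF'}{\ep F},\quad
Q=\frac{yx'}{\sqrt F},\quad p=yw=\sqrt{P^2+Q^2},\quad
\lambda=\sqrt F\,\frac{v_x}{v}.
\]
The constraint and the field equations are
\begin{gather}
\beta^2=1-hy+\frac{w^2}4,\qquad -\beta'=hy+\frac{w^2}2,\qquad
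y''=4y-6hy^2, \label{y}\\
P'=4\ep hy^2+\frac{\ep Q^2}{2y},\qquad
Q'=2\lambda hy^2-\frac{\ep PQ}{2y}. \label{PQ}
\end{gather}
The last one can be written as $(Q/\sqrt F)'=2hy^2v_x/v$. At the pole
$\beta=1$ and $P,Q=O(y^2)$. Hence $P$ and $Q$ are positive, $F$ and $\beta$
decrease, and $x$ and $h$ increase. Moreover
\beq
0\le p'\le2\Lambda hy^2,\qquad \frac{h'}h\le\Lambda w,\qquad
\Lambda\equiv\sqrt{\lambda^2+4\ep^2}.
\label{mono}
\eeq

Consider $A=y/(1-\beta)>0$. From Eq.~(\ref{y}),
\beq
A'=-y-\frac{3p^2}{4y(1-\beta)^2},\qquad A(-\infty)=\frac2{h_0}.
\label{A}
\eeq
(A similar positive rewriting is used for bounce actions in
Ref.~\cite{espinosa}.) Thus the integral of $y$ beyond any point $X_1$ is at
most $A(X_1)$. If $\Lambda\le\Lambda_1$ beyond $X_1$, then
$6hy^2=4y-y''$ and Eq.~(\ref{mono}) give
\beq
p(X)-p(X_1)\le\frac{\Lambda_1}3\,[\,4A(X_1)+y'(X_1)-y'(X)\,].
\label{tail}
\eeq

Let us now find how the solution ends. Let $X_f$ be the end of its maximal
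interval of existence. Since $h$ and $p$ increase,
$-\beta'=hy+p^2/2y^2$ has a positive lower bound beyond any given point.
Also $-\beta'\ge2(\beta^2-1)$. If $X_f$ were infinite, $\beta$ would fall
below $-1$ and then diverge at finite $X$. So $X_f$ is finite, and $y$ has a
finite limit because $\ln y$ is concave. If this limit were positive,
Eq.~(\ref{tail}) would make $\int w\,dX$ finite. Then $\ln F$, $x$, $h$,
$y'$ and $p$ would be bounded and the solution would extend. Therefore
$y\to0$.

Next, $P\ge4\ep\int hy^2\ge-\frac23\ep y'$ gives
$(\ln F)'\le\frac23\ep^2(\ln y)'$, so $F\to0$. Hence $\Lambda\to2\ep$, and
we may take $\Lambda_1=2$ near $X_f$. The constraint gives $-y'\le2y+p$, and
Eq.~(\ref{tail}) then shows that $p$ is bounded. Let $C>0$ be its limit. It
follows that $y'$ is bounded, that $hy^2$ is integrable, and that $y'$ has a
limit. So does $hy^3=y^2+(p^2-y'^2)/4$. This last limit must be zero, since
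otherwise $hy^2$ would not be integrable. Thus
\beq
y\simeq Cu,\qquad y'\to-C,\qquad u\equiv X_f-X .
\eeq
As $P$ is bounded, Eq.~(\ref{PQ}) makes $Q^2/y$ integrable, so $Q\to0$ and
$P\to C$. Then $F=u^{\ep+o(1)}$, and $x'=\sqrt FQ/y$ is integrable. Since
$Q/\sqrt F$ also converges, $C-P$ and $C+y'$ vanish as positive powers of
$u$, and $F/u^\ep$ tends to a positive constant. In proper time,
\beq
b\propto(\tau_f-\tau)^{\frac{1-\ep}{3-\ep}},\qquad
\phi\propto(\tau_f-\tau)^{\frac{\ep}{3-\ep}},\qquad
\sigma\to\sigma_f<\infty .
\label{exponents}
\eeq
These are the exponents of a vacuum Brans-Dicke cosmology \cite{OT}. The
surface term is
\beq
S_{GH}=-\frac{3\pi^2}2\lim\,(y'+\ep P)=\frac{3\pi^2}2(1-\ep)\,C>0 .
\label{GHterm}
\eeq
The exponent $1/3$ and the logarithmic inflaton used in Ref.~\cite{LKL} are
not valid for $\ep>0$. Although $\phi^2$ goes to zero, $d(b^3)/d\tau$
diverges at exactly the compensating rate.

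Put $I=\int y\,dX$. The constraint and $6\int hy^2=4I+C$ reduce the action
(\ref{action}) to $\pi^2(C-2I)$. With Eq.~(\ref{A}),
\beq
S_E=\pi^2(C-2I)=\pi^2\Big(-\frac4{h_0}+C+\frac32K\Big),\qquad
K=\int\frac{p^2\,dX}{y(1-\beta)^2}.
\label{exact}
\eeq
So $S_E$ is finite and always exceeds the constant-field value
$-4\pi^2/h_0$. It is also continuous in the initial data. Indeed, the
solution at a fixed $X_1$ is continuous in them, the remainder of $I$ is at
most $A(X_1)$, and Eq.~(\ref{tail}) with $\Lambda_1=2$ bounds $C-p(X_1)$ by
$2(4A+y'+p)|_{X_1}$. Both bounds vanish as $X_1\to X_f$.

We turn to the most probable universe. Let $V$ approach a plateau
$V_\infty$. Rescaling lengths only multiplies $S_E$ by a constant, so we set
$V_\infty=3$. We assume
\beq
\delta\equiv1-v\to0,\qquad \frac{v_x}{\delta}\to k>0\qquad(x\to\infty).
\eeq
The Starobinsky potential has $k=1$. Let $N=\ln a$, where $a$ is the scale
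factor of the open universe when $x$ reaches the value $x_e$ at which
$v=1/2$. Later e-folds are not counted. Since the leading term of $S_E$
scales as $\phi_0^4$, the Planck mass has to be fixed when instantons are
compared. We treat two choices:
\[
\text{(I) at creation, } F_0=1;\qquad
\text{(II) on leaving the plateau, } F_e\equiv F|_{x=x_e}=1 .
\]
In case II we put $F_0=1$ if $x_0\le x_e$. We shall prove the following as
$\omega\to\infty$.
\begin{enumerate}
\item[(a)] If $k>1$, there is an $x_1$ independent of $\omega$ such that
$S_E$ attains a minimum on $x_0\ge x_1$, and every minimizer has
\beq
N=\frac{3n_*}{4k}\sqrt{\frac{2\omega+3}3}\;[1+o(1)],\qquad
n_*^2=\begin{cases}k^2-1&\text{(I)},\\ k^{2/3}-1&\text{(II)}.\end{cases}
\label{main}
\eeq
\item[(b)] This is the absolute minimum over all $\sigma_0>0$ if
\beq
v_x\ge3v(1-v)\qquad\text{for all }x>0 .
\label{steep}
\eeq
\item[(c)] For every $k>1$ there are potentials for which the minimum is
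absolute. For $k<1$, $N$ stays bounded at any absolute minimum.
\end{enumerate}
Write $S_E=-4\pi^2(1+\Gamma)$, so that $\Gamma$ is to be maximized.
Eq.~(\ref{exact}) gives
\beq
1+\Gamma<F_0^2/v_0 .
\label{upper}
\eeq

First we evaluate $\Gamma$ on the plateau. Take any sequence with $\ep\to0$,
$x_0\to\infty$ and $F_0\to1$, and put
$\eta=(4\ep^2+k^2\delta_0^2)^{1/2}$. Since $F$ and $\delta$ decrease with
$X$, we have $\Lambda\le\eta\,[1+o(1)]$ on the whole instanton. Choose the
origin of $X$ so that $y\simeq4e^{2X}$ at the pole, and fix a large $X_1$.
For $X\le X_1$, Eq.~(\ref{mono}) gives $w=O(\eta y)$. The fields therefore
change by $O(\eta)$ and $y\to\sech^2X$. From Eq.~(\ref{PQ}),
\[
p(X_1)=2\eta\Big[\int_{-\infty}^{X_1}\sech^4X\,dX+o(1)\Big].
\]
By Eq.~(\ref{tail}), $[C-p(X_1)]/\eta$ is as small as we wish for large
$X_1$. Hence $C=\frac83\eta\,[1+o(1)]$.

The region $X\le X_1$ contributes only $O(\eta^2)$ to $K$, because there
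$p=O(\eta y^2)$ and $1-\beta\ge h_0y/2$. Beyond $X_1$ the quantity $hy$
decreases: while $hy\le1$ we have $|\beta|\ge w/2$, and so
$(\ln hy)'\le\Lambda w-2|\beta|<0$. Thus $p=C$ and
$|\beta|=(1+C^2/4y^2)^{1/2}$ hold there with uniformly small relative
errors. Substituting $\sinh z=C/2y$, and letting $X_1\to\infty$ after the
limit along the sequence, we find
\[
K=C\Big[\int_0^\infty\frac{dz}{(1+\cosh z)^2}+o(1)\Big]
=\frac C3\,[1+o(1)].
\]
Eq.~(\ref{exact}) becomes
\beq
\Gamma=\frac{F_0^2}{1-\delta_0}-1-\sqrt{4\ep^2+k^2\delta_0^2}\;[1+o(1)].
\label{plateau}
\eeq
For $\ep=0$ this is the first-order formula of
Refs.~\cite{HT2,barvinsky}. Its two terms nearly cancel for $k\simeq1$, as
Barvinsky observed in his model. For $k>1$ the surface term wins, and
Eq.~(\ref{plateau}) implies that there is an $x_1$ with
\beq
\Gamma\le-\tfrac12(k-1)\delta_0\qquad(x_0\ge x_1)
\label{margin}
\eeq
whenever $\ep$ and $1-F_0\ge0$ are small enough. In Einstein gravity the
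action would approach its lower bound only as $x_0\to\infty$. The term
$4\ep^2$, which is the flux of the Brans-Dicke field into the singularity,
stops this runaway.

Next we relate $\delta_0$ to $N$. The open universe is obtained from
$\tau=it$ and $b=ia$. With dots for $d/dt$ and $H=\dot a/a$,
\begin{gather}
\dot x=-\frac2{a^3}\int_0^ta^3v_x\,dt,\qquad
\dot F=\frac{\ep^2}{a^3}\int_0^ta^3\Big(4v-\frac{\dot x^2}2\Big)dt,
\label{lor}\\
\Big(H+\frac{\dot F}{2F}\Big)^2=B+\frac{\dot F^2}{4\ep^2F^2},\qquad
B=\frac1{a^2}+\frac{v+\dot x^2/4}{F}.
\label{fried}
\end{gather}
Eq.~(\ref{fried}) implies $H\ge\sqrt{(1-\ep^2)B}>0$. Hence $v+\dot x^2/4$
decreases and $\dot x^2\le4\delta$. It follows that $\dot F>0$ until $x=x_e$,
so $F_0\le1$ in case II. Dividing the two equations (\ref{lor}) gives
\beq
0\le F_e-F_0\le\frac{2\ep^2(x_0-x_e)}{\min_{[x_e,x_0]}v_x},
\label{drift}
\eeq
which is $O(\ep^2)$ for bounded $x_0$.

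Now let $\ep\to0$ and $x_0\to\infty$, with $F\to1$ uniformly up to $x_e$.
Then $H\ge1/3$, so the kernel $a^3(t')/a^3(t)$ in Eq.~(\ref{lor}) is at most
$e^{-(t-t')}$. This gives $\dot F=O(\ep^2)$ and $\dot x=O(\delta)$, and
therefore $H^2=(1+a^{-2})[1+O(\delta)+o(1)]$. Also, $\ln\delta$ changes by
$O(\delta)$ per unit time. Once $t$ is large, and while $\delta$ is small,
we thus have
\[
H=1,\qquad \dot x=-\tfrac23k\delta,\qquad \dot F=\tfrac43\ep^2,\qquad
\frac{d}{dt}\frac1\delta=-\tfrac23k^2,
\]
with arbitrarily small relative errors. The initial stage, in which
$a\simeq\sinh t$, takes a bounded time. So does the passage from any fixed
$x$ to $x_e$, where $v_x$ is bounded below and $H$ is bounded above. In terms
of $n=2\ep/k\delta_0$ we obtain
\beq
N=\frac{3n}{4k\ep}\,[1+o(1)],\qquad F_e-F_0=\frac{\ep n}{k}\,[1+o(1)].
\label{efolds}
\eeq
For bounded $n$ the assumption $F\to1$ follows from $F_0\to1$, because
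$\dot F=O(\ep^2)$ acts for a time $O(1/\ep)$. By continuity, for each fixed
$n$ some $F_0\in[1-\sqrt\ep,1]$ then gives $F_e=1$.

Let $\gamma=0$ in case I and $\gamma=1$ in case II. For $k>1$ and $n$ bounded
away from zero, Eqs.~(\ref{plateau}) and (\ref{efolds}) give
\beq
\Gamma=-2\ep\,g(n)\,[1+o(1)],\qquad
g(n)=\frac{\sqrt{1+n^2}-1/k}{n}+\frac{\gamma n}{k}.
\label{g}
\eeq
The derivative $dg/dn$ has the sign of $(1+\gamma n^2)\sqrt{1+n^2}-k$. So $g$
decreases up to the value $n_*$ of Eq.~(\ref{main}) and increases afterwards.

The instanton with $n=n_*$ has $\Gamma=-2\ep[g(n_*)+o(1)]$. Consider any
sequence of instantons with $x_0\ge x_1$ that does at least as well. It has
$F_0\to1$, by Eq.~(\ref{drift}) if $x_0$ is bounded and by
Eq.~(\ref{upper}) if $x_0\to\infty$. Then Eq.~(\ref{margin}) forces
$\delta_0=O(\ep)$, so Eq.~(\ref{g}) applies and forces $n\to n_*$. For small
$\ep$ these competitors lie in a compact set of initial data, and the maximum
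of $\Gamma$ is attained. With Eq.~(\ref{efolds}) this proves (a).

To prove (b) we must exclude $x_0\le x_1$, where no expansion is available.
We may assume $S_E<0$. Let the subscript $m$ denote the point where $y$ is
largest, and put
\[
s=\frac{p_m}{2y_m},\qquad \iota=\frac1{y_m}\int_{-\infty}^{X_m}y\,dX .
\]
The constraint gives $h_my_m=1+s^2$. From $-\beta'\ge1-\beta^2$ we have
$y\le y_m\sech^2(X-X_m)$. Together with $y'\le2y$ this gives
$\frac12\le\iota\le1$ and $I\le2y_m$. Since $C\ge2sy_m$, a negative action
requires $s<2$. Before $X_m$ we have $w^2\le4hy\le4(1+s^2)\sech^2(X-X_m)$,
so the integral of $w$ up to $X_m$ is at most $\pi\sqrt5<8$. For $F_0\le1$ it
follows that
\beq
F_m\ge F_0e^{-8\ep},\qquad x_m\le x_0+8 .
\label{near}
\eeq
The integral of $hy^2$ up to $X_m$ equals $\frac23\iota y_m$. Integrating the
equation for $Q/\sqrt F$ and using $p\ge Q$, we get
\beq
\frac s\iota\ge\frac23\sqrt{F_m}\,\min_{[x_0,x_m]}\frac{v_x}v .
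\label{flux}
\eeq

After $X_m$ we use $d(y'^2/4)/dy=2y-3hy^2$ and $h\ge h_m$. With $r=y/y_m$,
\[
\frac{y'^2}4\ge y_m^2(1-r)\,q(r),\qquad q=r^2+s^2(1+r+r^2).
\]
The function $r/\sqrt q$ is concave. Its derivative is $s^2(1+r/2)q^{-3/2}$,
which decreases because $(2+r)\,dq/dr\ge q$. The measure $dr/2\sqrt{1-r}$ on
$[0,1]$ has unit mass and mean $2/3$. Jensen's inequality therefore gives
\beq
\frac1{y_m}\int_{X_m}^{X_f}y\,dX\le\int_0^1\frac r{\sqrt q}\,
\frac{dr}{2\sqrt{1-r}}\le j(s)\equiv\Big(1+\frac{19}4s^2\Big)^{-1/2}.
\eeq
We also need the elementary inequality
\beq
\theta(s)\equiv1-s^2+s^3-(1+s^2)j(s)>0\qquad(s>0).
\label{theta}
\eeq
After squaring and dividing by $s^2$, it is equivalent to the positivity of
\[
\tfrac{19}4(1-s^2+s^3)^2-4+2s-2s^3+s^4\;\ge\;
\tfrac34+s^4-s(1-s)\big(\tfrac{15}2s-2\big),
\]
where we used $(1-z)^2\ge1-2z$. The right side is positive, because
$\frac34+s^4\ge\sqrt2\,s$ and $(1-s)(\frac{15}2s-2)\le\frac{121}{120}$.

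For $\frac12\le\iota\le1$ we have $(1+s^2)(1-\iota)\ge s/\iota-s$. Collecting
these estimates in $1+\Gamma=(2I-C)/4$, we obtain
\beq
1+\Gamma\le\frac{(1+s^2)(\iota+j-s)}{2h_m}
\le\frac{2-\theta(s)-s/\iota}{2h_m}.
\eeq
Under the condition (\ref{steep}), Eq.~(\ref{flux}) gives
$s/\iota\ge2\sqrt{F_m}\,\delta_m$. Since $h_m\ge v_m=1-\delta_m$ and
$1+\Gamma>0$,
\beq
\Gamma\le\frac{1-\sqrt{F_m}-\theta(s)/2}{v_m}.
\label{global}
\eeq
For $x_0\le x_1$, Eqs.~(\ref{drift}) and (\ref{near}) show that $F_m\to1$
uniformly. They also confine $s$ to the interval
$[\sqrt{F_m}\,\delta(x_1+8),\,2]$, on which $\theta$ has a positive lower
bound. So $\Gamma$ is below a negative constant independent of $\ep$. The
maximum found in (a) is $-O(\ep)$, which proves (b).

The proof of (b) uses the condition (\ref{steep}) only for $x\le x_1+8$. Let
$1<k<3$, and consider all potentials with $k\le v_x/v\delta\le3$ for
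$v\ge\frac12$. For any sequence of them, the derivation of
Eq.~(\ref{plateau}) still gives $C=O(\eta)$, $C\ge\frac83k\delta_0[1+o(1)]$
and $K=\frac13C\,[1+o(1)]$. Hence Eq.~(\ref{margin}) holds with a common value
of $\delta(x_1)$. We can therefore impose (\ref{steep}) up to $x_1+8$ and let
$v_x/v\delta$ fall to $k$ afterwards. For $k\ge3$, examples are given below.
If instead $k<1$, Eq.~(\ref{plateau}) gives $\Gamma\ge(1-k)\delta_0/2>0$ at
some fixed large $x_0$ for all small $\ep$. By Eq.~(\ref{upper}), no sequence
with $x_0\to\infty$ can compete with this. Thus $x_0$, and with it $N$, stays
bounded at an absolute minimum. This completes (c).

Standard examples are the $\alpha$-attractor potentials \cite{KLR},
\beq
v=\tanh^{2l}(kx/2),\qquad v=(1-e^{-kx})^{2l},\qquad k=\alpha^{-1/2},
\quad l=1,2,\dots
\eeq
Bernoulli's inequality gives $v_x\ge kv(1-v)$ for both. So (a) holds for
$\alpha<1$, and (b) holds for $\alpha\le1/9$. For $\alpha=1/9$,
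Eq.~(\ref{main}) reads
\beq
N\simeq0.58\sqrt\omega\quad\text{(I)},\qquad
N\simeq0.21\sqrt\omega\quad\text{(II)}.
\eeq
The Cassini experiment requires $\omega>4\times10^4$ \cite{cassini}, and
pulsar timing requires $\omega\gtrsim10^5$ \cite{pulsar}. At $\omega=10^5$
these leading terms give about $180$ and $67$ e-folds. For a fixed history
after inflation, $\Omega_0^{-1}-1\propto e^{-2N}$. The values of $\omega$
allowed by experiment are thus of the size needed to solve the flatness
problem.

The surface term also changes the result for $V=m^2\sigma^2$, the potential
used in Ref.~\cite{LKL}. Set $F_0=1$ and suppose $S_E<0$. Since $v_x/v=2/x$
and $s<2$, Eqs.~(\ref{near}) and (\ref{flux}) bound $x_m$ from below, and
hence $y_m$ from above. The equation for $Q/\sqrt F$ then gives
$x'/x\le\text{const}\,[1+\tanh(X-X_m)]$ before $X_m$, so that
$x_m\le\text{const}\;x_0$. This is impossible for small $x_0$, where
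therefore $S_E\ge0$. For $\omega>9/2$ and large $x_0$ we can take
$\Lambda_1<1$ and $X_1=-\infty$ in Eq.~(\ref{mono}), which gives
$3C\le\Lambda_1(4I+C)$ and so $S_E<0$. Finally, $S_E>-4\pi^2/h_0\to0$ as
$x_0\to\infty$. The absolute minimum therefore lies at a nonzero $\sigma_0$,
as in Einstein gravity \cite{HT2,BL}.

Our results concern the classical action within the family of real $O(4)$
instantons, at a given Planck mass. They do not answer the objections to
singular instantons \cite{vilenkin}, and they depend on using the full
Gibbons-Hawking term, as in Refs.~\cite{HT2,LKL}. Garriga's regularization
\cite{garriga} keeps one third of the Einstein-frame term $3\pi^2C/2$. If a
fraction $\nu\ge1/3$ is kept, the square root in Eq.~(\ref{plateau}) is
multiplied by $\nu$. Then (a) holds for $\nu k>1$, with $k$ replaced by
$\nu k$ in $n_*$, but we make no claim about (b). We have not bounded the
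correction to Eq.~(\ref{main}) at a given finite $\omega$. Nor have we decided
whether the minimum is absolute for the $\alpha$-attractors with
$1/9<\alpha<1$.

In summary, the Brans-Dicke instanton has the power-law singularity
(\ref{exponents}), a finite action and a strictly positive surface term. For
plateau potentials satisfying (\ref{steep}), this term places the absolute
minimum of the action at a number of e-folds proportional to $\sqrt\omega$.
A long open inflation is obtained with neither a dilaton potential nor
additional matter fields.

\end{document}
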